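\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\DeclareMathOperator{\re}{Re}
\renewcommand{\bar}{\overline}

\begin{document}
\title{A short proof of the sharp bounds for odd order character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an odd integer $g\geq 3$ and put $\delta_g:=1-\tfrac{g}{\pi}\sin(\pi/g)$.
Mangerel proved on GRH that the partial sums of a primitive character of order
$g$ and conductor $q$ are
$$
\ll \sqrt{q}\,\frac{(\log\log q)^{1-\delta_g}(\log\log\log\log\log q)^{\delta_g}}{(\log\log\log q)^{1/4}},
$$
and proved unconditionally that this size is attained infinitely often. We give
short proofs of both statements. The upper bound is derived directly from the
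two estimates that underlie the general GRH bound $O(\sqrt{q}\log\log q)$. The
lower bound uses only textbook results. In particular it needs no zero-density
estimate, no sieve and no reciprocity law.
\end{abstract}
\maketitle

\section{Introduction}
For a non-principal Dirichlet character $\chi$ modulo $q$, put
$$
M(\chi):=\max_{t\geq 1}\Big|\sum_{n\leq t}\chi(n)\Big|.
$$
P\'olya and Vinogradov proved that $M(\chi)\ll\sqrt{q}\log q$. Under the
Generalised Riemann Hypothesis (GRH), Montgomery and Vaughan \cite{MV} replaced
$\log q$ by $\log\log q$, and the quadratic characters found by Paley
\cite{Pal} show that one can go no further in general.

Granville and Soundararajan \cite{GS} discovered that characters of a fixed odd
order $g\geq3$ do better. Writing
$$
\delta_g:=1-\frac{g}{\pi}\sin\frac{\pi}{g},
$$
they obtained $M(\chi)\ll\sqrt{q}(\log\log q)^{1-\delta_g/2+o(1)}$ on GRH.
Goldmakher \cite{Gold} lowered the exponent to $1-\delta_g+o(1)$ and showed on
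GRH that it is optimal, and Goldmakher and Lamzouri \cite{GL} made the lower
bound unconditional. Lamzouri and Mangerel \cite{LM} then found the extremal
order up to a power of $\log_4q$, where $\log_j$ is the $j$-fold iterated
logarithm. Mangerel \cite{Man} closed the remaining gap with the following two
theorems.

\begin{thm}\label{thm:upper}
Assume GRH, and fix an odd integer $g\geq3$. Every primitive character $\chi$
of order $g$ and large conductor $q$ satisfies
$$
M(\chi)\ll\sqrt{q}\,\frac{(\log_2q)^{1-\delta_g}(\log_5q)^{\delta_g}}{(\log_3q)^{1/4}}.
$$
\end{thm}

\begin{thm}\label{thm:lower}
Fix an odd integer $g\geq3$. Unconditionally, there are primitive characters
$\chi$ of order $g$ and arbitrarily large conductor $q$ with
$$
M(\chi)\gg\sqrt{q}\,\frac{(\log_2q)^{1-\delta_g}(\log_5q)^{\delta_g}}{(\log_3q)^{1/4}}.
$$
\end{thm}

The proofs in \cite{Man} start from the main technical results of \cite{LM}.
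These rest on a refined Hal\'asz inequality, a study of twists by $n^{it}$,
zero-density estimates, and a construction of many characters with prescribed
values. To these \cite{Man} adds an analysis of Mertens constants in
progressions, the fundamental lemma of the sieve, the Bombieri--Vinogradov
theorem and a theorem of Bujold \cite{Buj}. Very recently, in a considerably
longer paper, Dong and Wang \cite{DW} obtained both theorems with explicit
constants, along with distributional results.

The purpose of this note is to prove Theorems \ref{thm:upper} and
\ref{thm:lower} with far less machinery. Beyond textbook material we quote only
the two estimates in Theorem \ref{thm:quoted}. Neither involves the order of
$\chi$, and neither is needed for Theorem \ref{thm:lower}. No result of
\cite{LM}, \cite{Man} or \cite{DW} is assumed.

\subsection{Proof Ideas}
We keep the framework of \cite{GS}, \cite{LM} and \cite{Man}. A character
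$\chi$ of order $g$ is even, and $M(\chi)$ is large when $\chi$ resembles an
odd character $\psi$ to a small modulus $m$. Let $\mu_g$ be the group of $g$th
roots of unity. The closest possible resemblance is measured by
$$
\mc{S}(y;\psi):=\sum_{p\leq y}\frac{h(\psi(p))}{p},
\qquad\text{where}\qquad h(\omega):=\max_{z\in\mu_g}\re(z\omega).
$$
Roughly speaking, the largest value of $M(\chi)/\sqrt{q}$ is the largest value
of $\frac{\sqrt m}{\phi(m)}\exp\mc{S}(\log q;\psi)$. It was found in \cite{LM}
that one should take $m\asymp\sqrt{\log_3q}$, and in \cite{Man} that $\psi(p)$
should be near $1$ for $p$ up to a power of $\log m$. We shorten the argument
in five places.

\emph{The sum $\mc{S}(y;\psi)$.} The Fourier series of $h$ converges
absolutely, so bounds for $\sum\psi(p)^j/p$ transfer to $\mc{S}(y;\psi)$
without loss. This series is used for the same purpose in \cite[Sec.~2]{DW}.

\emph{Logarithmic means.} One application of Plancherel's theorem bounds
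$\sum_{n\leq x}f(n)/n$ by partial Euler products of $f$ at the point $1$
(Lemma \ref{lem:mean}), so the distance from $\chi$ to $\psi(n)n^{it}$ never
has to be studied. The method is that of Hal\'asz, as adapted to logarithmic
means in \cite{MV2}, and the device of cutting the Euler product at $e^{1/|t|}$
occurs in \cite[Sec.~5]{GM} and \cite[Lem.~5]{DW}. The latter lemma, which is
deduced from \cite{MV2}, is stronger than ours. The weaker form has a short
direct proof, and it suffices because $1-\delta_g>4/5$.

\emph{Bounding $M(\chi)$ from below.} The positivity of the Poisson kernel
bounds $L(1+\sigma,\bar\chi\psi)$ in terms of $M(\chi)$ for every
$\sigma\in(0,1]$ (Lemma \ref{lem:poisson}). When $\sigma=1/\log y$, the primes
above $y$ affect this value only by a bounded factor. There is therefore no
exceptional set of $\chi$, and no need for zero-density estimates. This
develops the Fej\'er kernel argument of \cite{Pal} and \cite{GL}. In \cite{GL}
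a factor $\log_3q$ is lost by truncating the Dirichlet series, which we do not
do.

\emph{Choosing $\psi$.} We take $m$ to be a power of $2$ instead of a prime.
Every primitive character then has order $m/4$, which is large and coprime to
$g$, and there is no Siegel zero. A single weighted average over $\psi$
replaces the sieve, the Bombieri--Vinogradov theorem and Bujold's theorem. The
weight is a resonator in the sense of \cite{Sou}, supported on the divisors of
one integer as in \cite{Hil}.

\emph{Choosing $\chi$.} With no exceptional set to avoid, we need just one
character with prescribed values at the primes $p\leq y$, and its conductor may
be as large as $\exp(y^{O(1)})$. Such a crude statement follows from duality
and a counting argument of Chebyshev type.

\subsection{Notation}
Implied constants may depend on $g$. We write $e(t):=e^{2\pi it}$, denote Gauss
sums by $\tau(\cdot)$, and set
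$$
\alpha:=1-\delta_g\geq\frac{3\sqrt3}{2\pi}>0.82,\qquad
\Phi(V):=\frac{V^{\alpha}(\log_3V)^{\delta_g}}{(\log V)^{1/4}}.
$$
Both theorems compare $M(\chi)$ with $\sqrt{q}\,\Phi(\log_2q)$. For large $V$
the function $\Phi$ is increasing, and $\Phi(CV)\asymp\Phi(V)$ for fixed $C>0$.

Let $\mc{F}$ be the set of completely multiplicative functions $f$ with
$|f|\leq1$, and let $\mc{F}_V$ consist of those with $f(p)=0$ for all $p>e^V$.
For $f\in\mc{F}$ and $x\geq2$, the Euler product and Mertens' estimates give
the standard formula
\begin{equation}\label{eq:euler}
\log\sum_{n\geq1}\frac{f(n)}{n^{1+1/\log x}}=\sum_{p\leq x}\frac{f(p)}{p}+O(1).
\end{equation}

\section{Estimating the prime sum $\mc{S}(y;\psi)$}
Part (a) of the next proposition serves for the upper bound, and part (b) for
the lower bound.

\begin{prop}\label{prop:S}
Let $\psi$ be an odd character modulo $m$.
\begin{enumerate}[(a)]
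\item Assume GRH, and put $w:=(\log3m)^2$. There is $c=c(g)>0$ such that for
all $y\geq w$,
$$
\exp\mc{S}(y;\psi)\ll\frac{\phi(m)}{m}(\log w)\Big(\frac{\log y}{\log w}\Big)^{\alpha-c/m^2}.
$$
\item If $m\geq8$ is a power of $2$ and $\psi$ is primitive, then for
$m\leq y\leq\exp(\exp(m^2))$ we have unconditionally
$$
\mc{S}(y;\psi)=\mc{S}(m;\psi)+\alpha\log\Big(\frac{\log y}{\log m}\Big)+O(1).
$$
\end{enumerate}
\end{prop}

We first record a standard bound.

\begin{lem}\label{lem:primes}
Let $\xi$ be a non-principal character modulo $m$. Suppose either that GRH
holds and $w=(\log3m)^2$, or that $m$ is a power of $2$ and $w=m$. Then
$\sum_{w<p\leq y}\xi(p)/p\ll1$ for all $y\geq w$.
\end{lem}
\begin{proof}
On GRH we have $\sum_{p\leq x}\xi(p)\ll\sqrt{x}\log(mx)$ (see
\cite[(5.1)]{GS}), and partial summation bounds our sum by
$O(\log(mw)/\sqrt{w})=O(1)$.

Now let $m$ be a power of $2$. We have $(L'/L)(\sigma,\xi)\ll\log m$ for
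$\sigma>1$. For complex $\xi$ this comes from the classical zero-free region
\cite[Thm.~11.4]{MVbook}. A real $\xi$ is one of the three non-principal
characters modulo $8$, and then the bound holds because $L(1,\xi)\neq0$. By
\eqref{eq:euler}, our sum is
$$
-\int_{1+1/\log y}^{1+1/\log m}\frac{L'}{L}(\sigma,\xi)\,d\sigma+O(1)\ll1.
$$
\end{proof}

The function $\theta\mapsto h(e^{i\theta})$ is continuous, has period $2\pi/g$,
and equals $\cos\theta$ for $|\theta|\leq\pi/g$. Hence, for $|\omega|=1$,
\begin{equation}\label{eq:fourier}
h(\omega)=\sum_{j\in\mb{Z}}c_j\omega^{gj},\qquad
c_j=\frac{g}{2\pi}\int_{-\pi/g}^{\pi/g}\cos\theta\cos(gj\theta)\,d\theta
=\frac{(-1)^j\alpha}{1-g^2j^2}.
\end{equation}
Note also that $\max(0,\re\omega)\leq h(\omega)\leq|\omega|$ for every
$\omega\in\mb{C}$.

\begin{proof}[Proof of Proposition \ref{prop:S}]
Let $k$ be the order of $\psi^g$. This character is odd, so $k$ is even, and
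therefore $c_j<0$ for every non-zero multiple $j$ of $k$. It follows that
$\sum_{k\mid j}c_j=\alpha-\eta$, where $\eta>0$ and $\eta\asymp k^{-2}$.

In case (b) put $w:=m$. In both cases $\sum_{p\mid m,\,p>w}1/p\ll1$. Insert
\eqref{eq:fourier} at each prime $p\in(w,y]$ not dividing $m$. The indices $j$
with $k\nmid j$ contribute $O(\sum_j|c_j|)=O(1)$ by Lemma \ref{lem:primes}, so
Mertens' theorem gives
$$
\mc{S}(y;\psi)=\mc{S}(w;\psi)+(\alpha-\eta)\log\Big(\frac{\log y}{\log w}\Big)+O(1).
$$
Part (a) follows, since $k\leq m$ and
$$
\mc{S}(w;\psi)\leq\sum_{p\leq w,\ p\nmid m}\frac1p=\log_2w+\log\frac{\phi(m)}{m}+O(1).
$$
In part (b), primitivity means that $\psi(1+m/2)=-1$. Since
$5^{m/8}\equiv1+m/2\pmod{m}$, the root of unity $\psi(5)^g$ has order $m/4$.
Thus $k\geq m/4$ and $\eta\log_2y\ll1$.
\end{proof}

\section{Bounding $M(\chi)$ from above using $\mc{S}(y;\psi)$}
We quote the following two estimates.

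\begin{thm}\label{thm:quoted}
Let $\theta\in\mb{R}$.
\begin{enumerate}[(a)]
\item \textup{(\cite[Cor.~1]{MV}; see \cite[Lem.~4.2]{GS}.)} Let $f\in\mc{F}$.
If $|\theta-b/r|\leq r^{-2}$ with $(b,r)=1$, and $2\leq R\leq r\leq t/R$, then
$$
\sum_{n\leq t}f(n)e(n\theta)\ll\frac{t}{\log t}+\frac{t(\log R)^{3/2}}{\sqrt R}.
$$
\item \textup{(\cite[Prop.~2.3]{GS}.)} Assume GRH, and let $\chi$ be primitive
modulo $q$. The integers with a prime factor above $(\log q)^{12}$ contribute
$O(1)$ to $\sum_{n\leq q}\bar\chi(n)e(n\theta)/n$.
\end{enumerate}
\end{thm}

We need three lemmas. The first merges Lemmas 6.1 and 6.2 of \cite{GS}.

\begin{lem}\label{lem:rational}
Let $V$ be large, $f\in\mc{F}_V$, $x\geq1$ and $\theta\in\mb{R}$. There are
$N\geq1$ and a reduced fraction $b/r$ with $1\leq r\leq\sqrt V$ such that
$$
\sum_{n\leq x}\frac{f(n)}{n}\sin(2\pi n\theta)
=\sum_{n\leq N}\frac{f(n)}{n}\sin(2\pi nb/r)+O(V^{4/5}).
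$$
\end{lem}
\begin{proof}
We may suppose that $x\leq V^V$, because by Rankin's trick
$$
\sum_{n>V^V}\frac{|f(n)|}{n}\leq\frac1V\prod_{p\leq e^V}\big(1-p^{-1+1/V}\big)^{-1}\ll1.
$$
Put $R:=\sqrt V$, and let $b/r$ be a fraction nearest to $\theta$ among those
with denominator at most $R$. Set $\beta:=|\theta-b/r|$ and
$N:=\min(x,1/\beta)$. Replacing $\theta$ by $b/r$ in the terms $n\leq N$ costs
$O(N\beta)=O(1)$, and the terms $N<n\leq RN$ contribute $O(\log R)$.

If any terms remain then $N=1/\beta$. For each $t\geq RN$, Dirichlet's theorem
supplies a reduced fraction $b'/r'$ with $r'\leq t/R$ and
$$
|\theta-b'/r'|<\frac{R}{r't}\leq\min\big(\beta,(r')^{-2}\big).
$$
This fraction is nearer to $\theta$ than $b/r$ is, so $r'>R$. Thus Theorem
\ref{thm:quoted}(a) applies to $\pm\theta$ for all $t\geq RN$. By partial
summation, the terms $RN<n\leq x$ contribute
$$
\ll\log_2(V^V)+\frac{(\log R)^{3/2}}{\sqrt R}\log(V^V)\ll V^{3/4}(\log V)^{5/2}\ll V^{4/5}.
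$$
\end{proof}

For $f\in\mc{F}$ and $v\geq1$ we write
$$
E_f(v):=\exp\Big(\re\sum_{p\leq e^v}\frac{f(p)}{p}\Big).
$$

\begin{lem}\label{lem:mean}
Let $V\geq2$ and $f\in\mc{F}_V$. Uniformly in $x$,
$$
\Big|\sum_{n\leq x}\frac{f(n)}{n}\Big|^2\ll V\int_1^V\frac{E_f(v)^2}{v^2}\,dv.
$$
\end{lem}
\begin{proof}
Call the right-hand side $I$. By Mertens' theorem $E_f(v)\asymp E_f(v')$ for
$v\leq v'\leq2v$, so the ranges $[1,2]$ and $[V/2,V]$ show that
$I\gg V+E_f(V)^2$. In particular we may suppose that $u:=\log x\geq2$. We may
also suppose that $u\geq V$. Otherwise we replace $V$ by $u$ and set $f(p)=0$
for $p>x$, which preserves the sum and decreases $I$.

Let $T(v):=\sum_{n\leq e^v}f(n)/n$. From $u=\log(x/n)+\sum_{d\mid n}\Lambda(d)$
we get
$$
uT(u)=\int_0^uT(v)\,dv+\sum_{d\leq x}\frac{\Lambda(d)f(d)}{d}\,T(u-\log d)
\ll u+\int_0^u|T(v)|\,dv.
$$
Here we used that $T$ varies by $O(1)$ on intervals of length $1$, and that
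$\sum_{e^j<d\leq e^{j+1}}\Lambda(d)/d\ll1$. Put $\sigma:=1/u\leq1/V$ and
$F(s):=\sum_nf(n)n^{-s}$. The Laplace transform of $T$ is $F(1+s)/s$, so the
Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{eq:planch}
|T(u)|^2\ll1+\sigma\int_0^\infty|T(v)|^2e^{-2\sigma v}\,dv
=1+\frac{\sigma}{2\pi}\int_{\mb{R}}\frac{|F(1+\sigma+it)|^2}{\sigma^2+t^2}\,dt.
\end{equation}
By \eqref{eq:euler},
$$
|F(1+\sigma+it)|\asymp\exp\Big(\re\sum_{p\leq e^V}\frac{f(p)}{p^{1+it}}\Big).
$$
This is always $O(V)$. If $1\leq v\leq V$ and $|t|\leq1/v$ then it is
$O(E_f(v)V/v)$, as we see by writing $p^{-it}=1+O(|t|\log p)$ for $p\leq e^v$
and estimating the other primes trivially.

We use the first bound for $|t|>1$, the second with $v=1/|t|$ for
$1/V<|t|\leq1$, and the second with $v=V$ for $|t|\leq1/V$. Then
\eqref{eq:planch} is
$$
\ll1+\sigma V^2+\sigma V^2\int_{1/V}^1E_f(1/t)^2\,dt+E_f(V)^2\ll I.
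$$
\end{proof}

The third lemma is a crude form of the repulsion principle
\cite[Lem.~3.4]{GS}, and is proved in the same way.

\begin{lem}\label{lem:few}
Assume GRH. Let $V$ be large, $f\in\mc{F}_V$ and $m\leq\sqrt V$. All but $O(1)$
characters $\psi$ modulo $m$ satisfy $E_{f\psi}(v)\leq V^{1/20}$ for every
$v\in[1,V]$.
\end{lem}
\begin{proof}
Let $\psi_1,\dots,\psi_J$ be the exceptions, and choose $y_j\leq e^V$ with
$\re\sum_{p\leq y_j}f(p)\psi_j(p)/p>\frac1{20}\log V$. Summing over $j$ and
applying the Cauchy--Schwarz inequality in $p$, we obtain
$$
\Big(\frac{J\log V}{20}\Big)^2
\leq\Big(\sum_{p\leq e^V}\frac1p\Big)\sum_{i,j\leq J}\ \sum_{p\leq\min(y_i,y_j)}\frac{\psi_i(p)\bar{\psi_j}(p)}{p}
\ll(\log V)(J\log V+J^2\log_3V).
$$
For $i\neq j$ we bounded the primes up to $(\log3m)^2$ trivially and used Lemma
\ref{lem:primes} for the rest. As $V$ is large, $J\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
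Put $V:=12\log_2q$, and let $f\in\mc{F}_V$ agree with $\bar\chi$ at the primes
$p\leq e^V$. Since $\chi$ is even, P\'olya's expansion \cite[Sec.~9.4]{MVbook}
reads
$$
\sum_{n\leq t}\chi(n)=\frac{\tau(\chi)}{\pi}\sum_{n\leq q}\frac{\bar\chi(n)}{n}\sin(2\pi nt/q)+O(\log q).
$$
By Theorem \ref{thm:quoted}(b) and Lemma \ref{lem:rational}, it suffices to
prove that
$$
\Sigma:=\sum_{n\leq N}\frac{f(n)}{n}\sin(2\pi nb/r)\ll\Phi(V)
$$
whenever $(b,r)=1$ and $r\leq\sqrt V$. For $m\mid r$, orthogonality gives
$$
1_{(n,m)=1}\sin(2\pi nb/m)=\frac{1}{i\phi(m)}\sum_{\substack{\psi\bmod m\\ \psi\text{ odd}}}\tau(\bar\psi)\psi(bn),
$$
and $|\tau(\bar\psi)|\leq\sqrt m$ whether or not $\psi$ is primitive. Sorting
the terms of $\Sigma$ according to $d=(n,r)$, we find that
\begin{equation}\label{eq:split}
|\Sigma|\leq\sum_{dm=r}\frac{A_m}{d},\qquad
A_m:=\frac{\sqrt m}{\phi(m)}\sum_{\substack{\psi\bmod m\\ \psi\text{ odd}}}
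\Big|\sum_{n\leq Nm/r}\frac{f(n)\psi(n)}{n}\Big|.
\end{equation}

By Lemmas \ref{lem:mean} and \ref{lem:few}, the sum over $n$ is $O(V^{11/20})$
for all but $O(1)$ characters $\psi$. Together, the characters obeying this
bound contribute $O(\sqrt m\,V^{11/20})=O(V^{4/5})$ to $A_m$.

Let $\psi$ be one of the remaining odd characters, and put
$m_0:=\sqrt{\log V}$. For $v\leq\sqrt V$ we use the trivial bound
$E_{f\psi}(v)\ll v$. For $\sqrt V<v\leq V$ we use Proposition \ref{prop:S}(a),
in which $v/\log w\geq V^{1/3}$. As $f(p)\in\mu_g\cup\{0\}$, it gives
$$
E_{f\psi}(v)\leq\exp\mc{S}(e^v;\psi)
\ll\frac{\phi(m)}{m}\,v^\alpha(\log_23m)^{\delta_g}\exp\Big(-\frac{cm_0^2}{3m^2}\Big).
$$
Inserting these bounds in Lemma \ref{lem:mean}, and recalling that
$\alpha>1/2$, we conclude that
\begin{align*}
A_m&\ll V^{4/5}+V^\alpha\,\frac{(\log_23m)^{\delta_g}}{\sqrt m}\exp\Big(-\frac{cm_0^2}{3m^2}\Big)\\
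&\ll V^{4/5}+\Phi(V)\min\Big(\frac{m}{m_0},\frac{m_0}{m}\Big)^{1/4}.
\end{align*}
To check the last step, note that
$\Phi(V)\asymp V^\alpha m_0^{-1/2}(\log_23m_0)^{\delta_g}$. For $m\leq m_0$ the
exponential is $O((m/m_0)^{3/4})$, while for $m\geq m_0$ the function
$m^{-1/4}(\log_23m)^{\delta_g}$ is decreasing. Finally, with $d_0:=r/m_0$,
\eqref{eq:split} yields
$$
\Sigma\ll V^{4/5}\log V+\Phi(V)\sum_{d\geq1}\frac1d\min\Big(\frac{d_0}{d},\frac{d}{d_0}\Big)^{1/4}\ll\Phi(V),
$$
because the series is bounded uniformly in $d_0>0$.
\end{proof}

\section{Bounding $M(\chi)$ from below using $\mc{S}(y;\psi)$}
Everything in this section is unconditional. We begin with an inequality that
holds for every even primitive character.

\begin{lem}\label{lem:poisson}
Let $\chi$ be an even primitive character modulo $q>1$, and let $\psi$ be an
odd primitive character modulo $m$. For $0<\sigma\leq1$,
$$
|L(1+\sigma,\bar\chi\psi)|\leq\frac{\pi\phi(m)}{\sqrt{qm}}M(\chi)+2.
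$$
\end{lem}
\begin{proof}
Let $S$ be the $1$-periodic function with $S(\theta)=\sum_{a\leq q\theta}\chi(a)$
on $[0,1)$. For $n\neq0$ its Fourier coefficient is
$$
\widehat S(n)=\sum_{a=1}^q\chi(a)\int_{a/q}^1e(-n\theta)\,d\theta
=\frac{\tau(\chi)\bar\chi(n)}{2\pi in}.
$$
The function $G(\theta):=\sum_{b\bmod m}\bar\psi(b)S(\theta+b/m)$ satisfies
$|G|\leq\phi(m)M(\chi)$, and $\widehat G(n)=\tau(\bar\psi)\psi(n)\widehat S(n)$
for all $n$. As $\bar\chi\psi$ is odd, for $t>0$ we have
$$
\sum_{n\in\mb{Z}}\widehat G(n)e^{-|n|t}
=\frac{\tau(\chi)\tau(\bar\psi)}{\pi i}\sum_{n\geq1}\frac{\bar\chi(n)\psi(n)}{n}e^{-nt}.
$$
The left-hand side is the integral of $G$ against the Poisson kernel, which is
positive and has mass $1$. Its modulus is therefore at most $\phi(m)M(\chi)$.
Averaging over $t>0$ with the probability density
$e^{-t}t^{\sigma-1}/\Gamma(\sigma)$, we get
$$
\Big|\sum_{n\geq1}\frac{\bar\chi(n)\psi(n)}{n(n+1)^\sigma}\Big|
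\leq\frac{\pi\phi(m)}{\sqrt{qm}}M(\chi).
$$
The lemma follows, since $0\leq n^{-\sigma}-(n+1)^{-\sigma}\leq1/n$.
\end{proof}

The characters $\psi$ and $\chi$ are supplied by the next two propositions.

\begin{prop}\label{prop:psi}
If $m$ is a large power of $2$, then some odd primitive character $\psi$ modulo
$m$ satisfies
$$
\mc{S}(m;\psi)\geq\alpha\log_2m+\delta_g\log_3m-O(1).
$$
\end{prop}

\begin{prop}\label{prop:chi}
Let $y\geq g$, and let $z_p\in\mu_g$ be given for each prime $p\leq y$. There
is a primitive character $\chi$ of order dividing $g$, whose conductor $q$
satisfies $\log q\ll y^2$, such that $\chi(p)=z_p$ for all $p\leq y$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:lower} assuming Propositions \ref{prop:psi} and \ref{prop:chi}]
Let $m$ be a large power of $2$, and put $V:=\exp(m^2)$ and $y:=e^V$. Take
$\psi$ from Proposition \ref{prop:psi}. By Proposition \ref{prop:S}(b),
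$$
\mc{S}(y;\psi)\geq\alpha\log V+\delta_g\log_3m-O(1).
$$
For each $p\leq y$ choose $z_p\in\mu_g$ with
$\re(\bar{z_p}\psi(p))=h(\psi(p))$. Since $\psi(2)=0$, we may take
$z_2=e(1/g)$. The character $\chi$ given by Proposition \ref{prop:chi} then has
order exactly $g$, and in particular it is even. By \eqref{eq:euler},
$$
|L(1+1/V,\bar\chi\psi)|\asymp\exp\mc{S}(y;\psi)\gg V^\alpha(\log_2m)^{\delta_g}.
$$
As $m=\sqrt{\log V}$, Lemma \ref{lem:poisson} now shows that
$$
\frac{M(\chi)}{\sqrt q}\gg\frac{V^\alpha(\log_2m)^{\delta_g}}{\sqrt m}\asymp\Phi(V).
$$
Since $M(\chi)\leq q$, this forces $q\to\infty$ as $m\to\infty$. Finally
$\log_2q\leq2V+O(1)$, so $\Phi(V)\gg\Phi(\log_2q)$.
\end{proof}

\subsection{Constructing the odd character $\psi$}
\begin{proof}[Proof of Proposition \ref{prop:psi}]
Write $\mb{E}$ for the average over the odd primitive characters modulo $m$.
These are the characters with $\psi(-1)=\psi(1+m/2)=-1$, so they form a coset
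of the group of characters that are trivial on $\{\pm1,\pm1+m/2\}$. Hence
$\mb{E}\,\psi(a)\bar\psi(b)=0$ unless $a\equiv\pm b\pmod{m/2}$. In particular,
\begin{equation}\label{eq:orth}
\mb{E}\,\psi(a)\bar\psi(b)=1_{a=b}\qquad\text{for odd }a,b\text{ with }0<a,b<m/4.
\end{equation}
Put $P:=(\log m)^{1/3}$ and $D:=\prod_{2<p\leq P}p^{p-1}$. Then
$\log D\ll P^2$, so $D\leq m^{1/3}$ for large $m$. Let $\nu$ be the number of
divisors of $D$, and define
$$
W(\psi):=\frac1\nu\Big|\sum_{a\mid D}\psi(a)\Big|^2\geq0.
$$
By \eqref{eq:orth}, for every odd positive integer $n\leq\sqrt m$ we have
\begin{equation}\label{eq:moments}
\mb{E}\,W(\psi)\psi(n)=\frac1\nu\,\#\{a\geq1:\ an\mid D\}.
\end{equation}
Taking $n=1$ gives $\mb{E}\,W=1$. For a prime $n=p$ with $2<p\leq P$, the
right-hand side of \eqref{eq:moments} is $1-1/p$. Since
$h(\omega)\geq\re\omega$, we deduce that
$$
\mb{E}\,W(\psi)\mc{S}(P;\psi)\geq\sum_{2<p\leq P}\frac1p\Big(1-\frac1p\Big)=\log_2P+O(1).
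$$
Next let $p>P$ and $j\neq0$. By \eqref{eq:moments} and its complex conjugate,
$\mb{E}\,W(\psi)\psi(p)^{gj}$ vanishes when $p^{g|j|}\leq\sqrt m$. It always
has modulus at most $1$, so
$$
\Big|\mb{E}\,W(\psi)\sum_{P<p\leq m}\frac{\psi(p)^{gj}}{p}\Big|
\leq\sum_{m^{1/(2g|j|)}<p\leq m}\frac1p\ll\log(2g|j|).
$$
The series $\sum_{j\neq0}|c_j|\log(2g|j|)$ converges, and so \eqref{eq:fourier}
gives
$$
\mb{E}\,W(\psi)\sum_{P<p\leq m}\frac{h(\psi(p))}{p}=\alpha(\log_2m-\log_2P)+O(1).
$$
Adding the two ranges, and using $\log_2P=\log_3m+O(1)$, we obtain
$$
\mb{E}\,W(\psi)\mc{S}(m;\psi)\geq\alpha\log_2m+\delta_g\log_3m-O(1).
$$
For some $\psi$, the sum $\mc{S}(m;\psi)$ is at least this weighted mean.
\end{proof}

\subsection{Constructing the character $\chi$ of order $g$}
Proposition \ref{prop:chi} is a crude effective case of the Grunwald--Wang
theorem. More precise results of this kind appear in \cite{Wang} and
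\cite[Lem.~4.7]{LM}, and a construction using a reciprocity law appears in
\cite[Sec.~9]{Gold}. We deduce it by the usual duality argument from the next
lemma. The lemma is proved by Chebyshev's method, which Vaaler and Voloch
\cite{VV} applied to the least non-split prime in a number field.

\begin{lem}\label{lem:nonres}
Let $y\geq g$, and let $n$ be a positive integer that is not a $g$th power and
has no prime factor above $y$. There is a prime $\ell>y$, with
$\ell\equiv1\pmod g$ and $\log\ell\ll\log(ny)$, such that $n$ is not a $g$th
power modulo $\ell$.
\end{lem}
\begin{proof}
Let $\zeta:=e(1/g)$, and let $\rho$ be the real $g$th root of $n$. Let
$K:=\mb{Q}(\zeta,\rho)$ be the splitting field of $x^g-n$, and let $d\leq g^2$
be its degree. The number $\rho$ is irrational, and its other conjugates are
non-real because $g$ is odd. So $\mb{Q}(\rho)$ is not normal, and cannot lie in
the abelian field $\mb{Q}(\zeta)$. Hence $d\geq2\phi(g)$.

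Choose a $\mb{Q}$-basis $\omega_1,\dots,\omega_d$ of $K$ from among the
$\zeta^i\rho^j$ with $0\leq i,j<g$. These are algebraic integers whose
conjugates have modulus at most $n$. For an integer $H\geq y$, let $\mc{B}$ be
the set of the $X:=H^d$ numbers $\sum_ia_i\omega_i$ with integers
$1\leq a_i\leq H$. Consider the positive integer
$$
\Delta:=\prod_{\substack{(\beta,\beta')\in\mc{B}^2\\ \beta\neq\beta'}}|N_{K/\mb{Q}}(\beta-\beta')|.
$$
Each factor is at most $(dnH)^d$, so $\log\Delta\leq X^2(\log X+d\log(dn))$.

Suppose that $n$ is a $g$th power modulo every prime $\ell\equiv1\pmod g$ in
$(y,X]$. For such $\ell$, the polynomial $x^g-n$ has $g$ distinct roots modulo
$\ell$, so by Hensel's lemma it splits over $\mb{Q}_\ell$. Thus $K$ has $d$
prime ideals of norm $\ell$. By the Cauchy--Schwarz inequality, each of them
contains $\beta-\beta'$ for at least $X^2/\ell-X$ of the pairs above. Mertens'
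theorem for the progression $1$ modulo $g$ and Chebyshev's bound now give
$$
\frac{\log\Delta}{X^2}\geq d\sum_{\substack{y<\ell\leq X\\ \ell\equiv1\,(\mathrm{mod}\,g)}}
\Big(\frac1\ell-\frac1X\Big)\log\ell
=\frac{d}{\phi(g)}\log\frac Xy+O(1)\geq2\log\frac Xy-O(1).
$$
Comparing the two bounds for $\Delta$, we get $\log X\leq2\log y+O(\log n)$.
This is false for $H=\lceil(ny)^C\rceil$ with $C=C(g)$ large enough, which
proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chi}]
Let $C=C(g)$ be large. For each prime $\ell\equiv1\pmod g$ with
$y<\ell\leq e^{Cy}$, fix a character $\chi_\ell$ of order $g$ modulo $\ell$. We
claim that the vectors $(\chi_\ell(p))_{p\leq y}$ generate $\mu_g^{\pi(y)}$.

If they do not, then some non-trivial character of this group is trivial on all
of them. That is, there are exponents $0\leq a_p<g$, not all zero, such that
$n:=\prod_{p\leq y}p^{a_p}$ satisfies $\chi_\ell(n)=1$ for all our primes
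$\ell$. So $n$ is a $g$th power modulo each of them. But $n$ is not a $g$th
power and $\log n\ll y$, which contradicts Lemma \ref{lem:nonres}. This proves
the claim.

Now select vectors one at a time, each outside the subgroup generated by its
predecessors. The subgroup at least doubles at each step, so $O(y)$ of the
vectors already generate $\mu_g^{\pi(y)}$. Hence some product $\chi$ of powers
of $O(y)$ of the $\chi_\ell$ satisfies $\chi(p)=z_p$ for all $p\leq y$. Once
principal factors are omitted, $\chi$ is primitive, and its conductor is at
most $(e^{Cy})^{O(y)}$.
\end{proof}

\end{document}
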